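# An exact sum rule for anisotropic dynamical scaling in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional system quenched from infinite temperature, whose domain walls move with velocity $a(\theta)\kappa$, where $\theta$ is the orientation and $\kappa$ the curvature. We prove an exact relation between the linear and cubic terms of the pair correlation, with an error bound uniform in time. For the scaling function it reads $1-f(re)=\alpha(e)\,r\,[1-r^2/48a(e)]+o(r^3)$. The correlation therefore determines $a$, and no linear rescaling makes it isotropic unless $1/a$ is a quadratic form. The Ohta–Jasnow–Kawasaki theory, including its anisotropic version, gives twice the correct ratio of the two terms. The proof needs an explicit bound on the anisotropy, which the zero-temperature Ising wall law satisfies.

---

After a quench of a system with a nonconserved order parameter, domains grow because their walls move under curvature [1]. On a lattice, and in striped phases in particular, the speed of a wall also depends on its orientation. We ask how much of this dependence remains in the pair correlation at late times.

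According to the scaling hypothesis, the equal-time correlation $C(x,t)$ tends to $f(x/\sqrt t)$. Cirillo, Gonnella and Stramaglia [2,3] simulated an Ising model with competing interactions and found different scaling functions along and across the stripes. They fitted them by the function of Ohta, Jasnow and Kawasaki (OJK) [4], with one free parameter for each direction. They also noted that rescaling the axes removes the anisotropy of a Ginzburg–Landau equation with two gradient coefficients $B_x,B_y$, and they expected no such reduction in general. We prove this expectation for sharp walls between two phases, by means of an exact law with no adjustable parameter.

The model is the following. At $t=0$ the cells of a hexagonal lattice carry independent fair spins. Any linear image of the lattice is allowed. This includes the square lattice, with checkerboard corners always resolved along the same diagonal. The walls are almost surely disjoint closed polygons. We round their corners by a fixed local rule, shift the lattice at random to obtain translation invariance, and move each wall by

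$$\partial_tX=a(\theta)\,\partial_s^2X . \tag{1}$$

Here $s$ is arclength and $\theta$ is the tangent angle. The coefficient $a$, mobility times stiffness, is smooth, positive and $\pi$-periodic. We write $a(e)$ for its value on the tangent direction $e$, $a_\pm$ for its extreme values, $b=\sqrt a$ and $J=\int_0^\pi a\,d\theta$. If $n$ counts the wall crossings of the segment from $0$ to $re$, then

$$C(re,t)=\mathbb E(-1)^n,\qquad \mathbb E\,n=\tfrac12\alpha(e,t)\,r .$$

The second equation defines the Porod amplitude $\alpha$. Finally, set

$$N(x)=|x|^2/a(x/|x|). \tag{2}$$

Up to tangential motion, (1) is $\partial_tX=\partial_\sigma^2X$ with $d\sigma^2=N(dX)$. A linear change of coordinates thus simply transports $N$. It can make the flow isotropic exactly when $N$ is a quadratic form, as in the case $N=x_1^2/B_x+x_2^2/B_y$ of Ref. [2].

We assume that, in some linear coordinates,

$$(\max b-\min b)\,\max|b'|\le\min b^2 . \tag{3}$$

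This holds whenever $\sqrt N$ is a norm, however eccentric. Indeed, John's theorem gives coordinates with $1\le b\le\sqrt2$, and convexity of the curve $r=b(\theta)$ then gives $|b'|\le\sqrt2$. Convexity is not necessary for (3).

We recall what is known about this problem. Rutenberg [5] compared the angular dependence of the wall energy with that of its dissipation, argued that anisotropic correlations are generic, and observed them in simulations. As he points out, his argument does not show that the two-point function is affected. Anisotropic domain shapes were later obtained in a mean-field model [6]. For isotropic walls, the scaling of hull-enclosed areas has been derived from a critical percolation initial state [7], and deviations from OJK have been studied perturbatively and numerically [8]. For a fixed smooth interface, it is classical that $C$ has no quadratic term and that curvature sets its cubic term [9]. We know of no earlier proof, in the late-time limit, of an exact relation for that term or of the anisotropy of $C$.

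Our results are as follows.

**Theorem.** *Assume (3). There are positive constants $t_0,c,K$ such that, for every direction $e$ and every $t\ge t_0$,*

$$c\le\alpha(e,t)\sqrt t\le K, \tag{4}$$

*and, for $t_0\le t_1<t_2\le2t_1$ and every $r>0$,*

$$\left|\int_{t_1}^{t_2}\!\big[\alpha(e,t)r-1+C(re,t)\big]dt-\frac{\alpha(e,t_1)-\alpha(e,t_2)}{24\,a(e)}\,r^3\right|\le Kt_1\Big(\frac r{\sqrt{t_1}}\Big)^{10/3}. \tag{5}$$

*In the coordinates of (3), the constants depend only on the lattice, $a_-$ and $\max|a'|$.*

The bounds (4) are the expected growth law and play an auxiliary role. The main result is the sum rule (5).

**Corollary 1.** *If $f(x)=\lim_{t\to\infty}C(x\sqrt t,t)$ exists, then for some $\alpha(e)>0$*

$$1-f(re)=\alpha(e)\,r\Big[1-\frac{r^2}{48\,a(e)}\Big]+O(r^{19/6}). \tag{6}$$

**Corollary 2.** *Let $C,N$ and $C',N'$ belong to two systems satisfying (3), possibly the same one, and let $x,x'\ne0$. If $C(rx\sqrt t,t)-C'(rx'\sqrt t,t)\to0$ for every $r>0$, then $N(x)=N'(x')$.*

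Corollary 2 does not use the scaling hypothesis. It has three consequences.

- If $a$ differs on two axes, so do the late-time correlations along them. This is the two-phase counterpart of the longitudinal–transversal difference of Ref. [2].
- A linear rescaling can make $C$ asymptotically isotropic only if $N$ is quadratic.
- Two systems can share a scaling function, up to a linear map, only if the same map relates their wall laws.

The origin of (5) is simple. Near a point where a wall is tangent to $e$, the segments of length $r$ that are crossed twice have starting points filling an area $|\kappa|r^3/24$. The same point recedes with speed $a(e)|\kappa|$, which lowers $\alpha$. Both effects are proportional to $|\kappa|$, so the unknown curvature drops out.

For a fixed smooth configuration this is an elementary combination of Ref. [9] with (1). The difficulty is that $t\to\infty$ must be taken before $r/\sqrt t\to0$. The initial walls are fractal and approach each other to within one cell. Narrow gaps or thin fingers could therefore contribute at order $r^3$, or even $r^2$. Three lemmas exclude this.

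We work in the coordinates of (3), since (5), written with $N$, is covariant. We rescale space by $\sqrt{t_1}$ and time by $t_1$. The relevant times then lie in $[1,2]$, and the mesh $\varepsilon=t_1^{-1/2}$ is small. Constants $c,K$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on the data named in the Theorem.

We use the following known facts. A smooth Jordan curve moving by (1) stays smooth and embedded until it shrinks to a point [10]. Its enclosed area $S$ decreases at the rate $2J$, and disjoint curves stay disjoint. Since $(\partial_t-a\partial_s^2)|X-x|^2=-2a$, the maximum principle shows that a wall never leaves a disc containing it, and that

$$\operatorname{dist}(x,\gamma(t'))^2\le\operatorname{dist}(x,\gamma(t))^2+2a_+(t-t'),\qquad t'<t. \tag{7}$$

From critical percolation we use the Russo–Seymour–Welsh (RSW) and van den Berg–Kesten (BK) inequalities [11]. RSW says that an annulus of fixed shape, large compared with the mesh, contains a circuit of a prescribed spin with probability at least $c$. Together with BK it bounds, uniformly in $\varepsilon$, the mean number of wall crossings of a fixed rectangle.

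We discard the walls of initial area at most $J$, which are gone by $t=1/2$. Fix a small constant $\eta<\sqrt J/4$, specified further in Lemma 2. The remaining walls have diameter greater than $4\eta$.

Given an arc of a wall at $t=0$ and one of its sides, consider the points within distance $\eta$ whose nearest wall point lies on that arc and is reached from that side. We call the area of this set the *free area* of the arc. The *thickness* $\mu(\gamma)$ of a wall is the least free area, over both sides and all its arcs of diameter at least $\eta$, truncated at 1.

**Lemma 1.** *Let $\mu_*$ be the least thickness of a wall that meets a fixed disc at $t=0$. Then $\mathbb P(\mu_*<\rho^2/6)\le Ke^{-c/\rho}$. In particular all moments of $1/\mu_*$ are bounded uniformly in $\varepsilon$.*

*Proof.* We may take $\rho$ small. Consider a grid of spacing $\eta/10$. An arc of diameter $\eta$ crosses some $1\times3$ block of grid squares in the short direction, say horizontally.

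Condition on a given lattice path being such a crossing. This fixes only the cells along the path. The path divides the vertical strip of the block into two parts. Let $U$ be the upper one, and say that the adjacent cells in $U$ are plus.

First suppose $\rho\ge K\varepsilon$. In the middle third of the strip choose at least $c/\rho$ columns of width $\rho$, separated by $6\rho$. Let $v_k$ be the highest point of the path in the $k$th column. Resample the cells along the path, which gives a configuration of independent spins. By RSW it contains a plus circuit in the annulus $\rho<|x-v_k|<2\rho$ with probability at least $c$, independently for different $k$.

If this happens, the cells of the circuit that lie in $U$ are plus in the true configuration too. No wall can then cross the annulus inside $U$. Since walls have diameter greater than $4\rho$, none meets $U\cap B(v_k,\rho)$. Every point of $U\cap B(v_k,\rho/2)$ therefore has its nearest wall point on the path. This set contains a quarter disc above $v_k$, of area $\pi\rho^2/16>\rho^2/6$.

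The conditional probability of a smaller free area is thus at most $e^{-c/\rho}$, and the same holds on the lower side. Summing over paths multiplies this by the mean number of crossings, which is bounded. The estimate extends to $\rho<K\varepsilon$, because a crossing always has free area at least $c\varepsilon^2$.

Finally, by RSW, the walls meeting the fixed disc stay within distance $D$ of it except with probability $KD^{-c}$. Sum over the $O(D^2)$ blocks within that distance, and take $D=e^{c'/\rho}$ with $c'$ small. ∎

The next two lemmas are deterministic. They rest on two-point maximum principles, in the spirit of Andrews and Clutterbuck [12] for the first, and of Hamilton, Huisken, and Andrews and Bryan [13] for the second. For related estimates on isotropic flows from rough data, see Ref. [14].

For two points $p,q$ moving with a curve, let $\partial_p,\partial_q$ be the arclength derivatives and $T_p,T_q$ the unit tangents. Put $\ell=|X_q-X_p|$ and $\mathcal L_0=a_p\partial_p^2+a_q\partial_q^2$. By (1), every function $F(X_p,X_q,t)$ satisfies

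$$(\partial_t-\mathcal L_0)F=F_t-\sum_{j=p,q}a_j\,D_j^2F(T_j,T_j). \tag{8}$$

A *chord* of a wall is a segment that meets that wall only at its ends. Its area $A$ is that of the smaller of the two pieces if it is interior, and that of the bounded piece it cuts off if it is exterior.

**Lemma 2.** *Let $\gamma$ have thickness $\mu$ and exist at a time $t\in[1/2,2]$. Then $\gamma(t)$ is at distance at least $c\mu$ from every other wall, and its chords of length $\ell\le c\mu$ satisfy $A<K_1\ell/\mu$, for a constant $K_1$.*

*Proof.* Fix $x_0\in\gamma(t)$ and a side of $\gamma$, and put $\omega(x)=(1+|x-x_0|^2)^{1/2}$. We first embed the initial wall in a family of curves.

Let $\nu$ be the unit normal on the chosen side, and measure $\kappa$ towards $\nu$. Let $z_0(s)$ be the largest $z\le\eta$ for which the open disc of radius $z$ centred at $X+z\nu$ meets no wall. This cut distance is positive and continuous. The normal segments $X+z\nu$, $0<z<z_0$, are disjoint and avoid all walls. Free area has the density $V(s)=\int_0^{z_0}(1-\kappa z)\,dz$.

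Choose a smooth $m(s)$ between $e^{-\omega}V/4$ and $e^{-\omega}V/2$. For $0\le\lambda\le1$ define $\gamma_\lambda=X+z_\lambda\nu$ by

$$\int_0^{z_\lambda}(1-\kappa z)\,dz=\lambda m .$$

These are disjoint smooth Jordan curves. The annulus between $\gamma$ and $\gamma_\lambda$ meets no other wall. Its area is $\lambda\oint m\,ds\lesssim\lambda$, however large $\gamma$ is, because $e^{-\omega}$ is integrable. Move all these curves by (1). The annulus keeps its area while both boundaries exist.

Let $u\ge0$ be the normal displacement of $\gamma_\lambda$ per unit $\lambda$. Linearizing (1) gives $u_t=(au_s)_s+a\kappa^2u$, while $(ds)_t=-a\kappa^2ds$. Hence $M(p,q)=\int_p^qu\,ds$ satisfies $(\partial_t-\mathcal L_0)M=0$. Initially $M$ is the integral of $m$ over the corresponding arc of $\gamma$. We claim that

$$M\ge c\mu W\psi,\qquad W=e^{-\omega(X_p)-\omega(X_q)-\Lambda t},\qquad\psi=\ell+\ell^2-\beta(t), \tag{9}$$

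where $\beta=(6\eta-a_-t)_+$ and $\Lambda$ is a large constant. We take $\eta\le\min(1/3,a_-/12)$, so that $\beta=0$ for $t\ge1/2$.

If $p=q$, or if the arc is the whole curve, then $\psi\le0$ and (9) holds. At $t=0$, $\psi>0$ forces $\ell>3\eta$. The corresponding arc of $\gamma$ then has a piece of diameter $\eta$ at each end. Thus $M\gtrsim\mu e^{-\min(\omega_p,\omega_q)}$, which gives (9) because $\ell\le\omega_p+\omega_q$.

By the maximum principle it remains to show that $(\partial_t-\mathcal L_0)(W\psi)<0$ where $\psi>0$. Let $w=(X_q-X_p)/\ell$, $c_j=T_j\cdot w$ and $s_j^2=1-c_j^2$. With primes on $\psi$ denoting $\partial_\ell$, Eq. (8) gives

$$\frac{(\partial_t-\mathcal L_0)(W\psi)}W\le a_--(\Lambda-K)\psi-\sum_ja_j\Big(2c_j^2+\frac{\psi's_j^2}\ell\Big)+2\psi'\big(a_qc_qT_q\cdot\nabla\omega_q-a_pc_pT_p\cdot\nabla\omega_p\big).$$

Since $a$ is Lipschitz and $\pi$-periodic, $a_jc_jT_j=a(w)w+O(|s_j|)$. Also $|\nabla\omega_q-\nabla\omega_p|\le\ell$. The last term is therefore at most

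$$K\psi'(|s_p|+|s_q|+\ell)\le\sum_j\frac{a_j\psi's_j^2}{2\ell}+K'\ell\psi' .$$

Now $\psi'/2\ell\ge1$ and $\ell\psi'\le2(\psi+\beta)$. The whole right side is thus at most $-a_--\Lambda\psi+K''(\psi+\beta)$. It is negative if $\Lambda\ge K''$ and $6\eta K''<a_-$. This fixes $\eta$ and proves (9).

Letting $q\to p$ in (9), we get $u\ge c\mu$ in $B(x_0,1)$ for $1/2\le t\le2$. The label $\lambda$ has gradient $1/u$. Hence $x_0$ is at distance at least $c\mu\lambda$ from $\gamma_\lambda(t)$, whenever that curve exists.

Any other wall is separated from $\gamma(t)$ by the curve $\gamma_1(t)$ of the appropriate side. That curve exists, since it encloses one of the two walls. This proves the first assertion.

For a chord starting at $x_0$, use the family on its side and take $\lambda=2\ell/c\mu$. If $\gamma_\lambda$ has vanished, the whole inside of $\gamma(t)$ has area $O(\lambda)$. Otherwise the chord does not reach $\gamma_\lambda(t)$, so a piece that it cuts off lies in the annulus. In both cases $A\lesssim\lambda$. ∎

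**Lemma 3.** *Let $\delta=a_-/8a_+$ and $1\le t\le2$. Each existing wall has a length scale $R\le1$ with*

$$R\gtrsim\min(\mu^{3/\delta},\sqrt S)$$

*and the following properties. In the disc of radius $R$ around any point of $\gamma(t)$, the walls reduce to one arc, a graph of slope at most $1/10$ over its tangent. Moreover $|\kappa|\lesssim R^{-1}$ and $|\kappa_s|\lesssim R^{-2}$. Where $\gamma$ is a graph of slope at most 1 over an axis of angle $\theta_0$, the function $G=\int_{\theta_0}^\theta a$ is bounded in $C^{2,1/2}$, in units $R=1$.*

*Proof.* Put $h=A(1-A/S)$ for interior chords and $h=A$ for exterior ones. We first show that, for $1/2\le t\le2$ and $0<\ell\le\ell_0=c_1\mu$,

$$h<\Psi=\frac{K_1}\mu(3-4t)_+\,\ell+H(t)\,\ell^{2+\delta},\qquad H=K_0\big(\mu^{-3}+S^{-\delta/2}\big). \tag{10}$$

The constant $c_1$ will be chosen small, and then $K_0$ large. Lemma 2 gives (10) at $t=1/2$, and also at $\ell=\ell_0$ at all times. On compact time intervals before extinction, (10) holds for very short chords, since $A=O(\ell^3)$.

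To have a compact set of chords, allow also segments that touch $\gamma$ without crossing it, defining $A$ through the signed area. If (10) fails, take the first time of failure and a shortest violating segment.

This segment does not touch $\gamma$ in between. Otherwise it would split into two shorter ones, and it would satisfy (10), because $h$ is subadditive under splitting and $\Psi$ is superadditive. It is not tangent to $\gamma$ at an end either. Sliding that end towards the other, and discarding any end pieces that cross $\gamma$, would lower $\ell$ to first order and change $A$ only to second order. That would give a shorter violating chord.

So we have a transversal chord, with $t>1/2$ and $\ell<\ell_0$, and it persists under small changes of $p,q,t$. At this chord $h-\Psi$ has a local maximum in $(p,q)$, equal to zero, and $\partial_t(h-\Psi)\ge0$.

Let $\phi_p,\phi_q\in(0,\pi)$ be the interior angles of the piece of area $A$. Orient $\partial_p,\partial_q$ so that they lengthen its arc. Elementary geometry gives

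$$\partial_j\ell=\cos\phi_j,\qquad\partial_jA=\tfrac\ell2\sin\phi_j,\qquad\partial_p\partial_q\ell=-\frac{\sin\phi_p\sin\phi_q}\ell,\qquad\partial_p\partial_qA=\tfrac12\sin(\phi_p+\phi_q).$$

Differentiating $A=\frac12\int_p^qX\times dX+\frac12X_q\times X_p$ gives $(\partial_t-\mathcal L_0)A=-I$. Here $I=\int a\,d\theta$ is taken along the arc, whose total turning is $\phi_p+\phi_q$.

Write $h'=\partial h/\partial A\in[0,1]$. The first derivatives of $h-\Psi$ vanish, so $\phi_p=\phi_q=\phi\in(0,\pi/2]$ and

$$\tfrac12h'\ell\sin\phi=\Psi'\cos\phi. \tag{11}$$

Now use $\mathcal L=\mathcal L_0+2b_pb_q\partial_p\partial_q$, whose coefficient matrix is nonnegative. From (8) and the formulas above,

$$\begin{aligned}0\le(\partial_t-\mathcal L)(h-\Psi)={}&-h'(I+b_pb_q\sin2\phi)-\frac{2JA^2}{S^2}+\frac{(b_p+b_q)^2\ell^2\sin^2\phi}{2S}-\Psi_t\\&+\frac{\Psi'}\ell(b_p-b_q)^2\sin^2\phi+\Psi''(b_p+b_q)^2\cos^2\phi .\end{aligned} \tag{12}$$

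The two terms containing $S$ are absent for exterior chords.

If $\phi=\pi/2$, then $b_p=b_q$ by periodicity, and the second line vanishes. Otherwise (11) and $\Psi''\le(1+\delta)\Psi'/\ell$ bound it by

$$h'\Big[\tfrac12(b_p-b_q)^2\tan\phi+b_pb_q\sin2\phi+2\delta a_+\phi\Big].$$

This is where (3) enters. The two tangent angles differ by $2\phi$, so

$$\tfrac12(b_p-b_q)^2\tan\phi\le a_-\min(\phi,\tfrac\pi2-\phi)\tan\phi\le\tfrac4\pi a_-\phi,\qquad\text{while}\qquad I\ge2a_-\phi .$$

The terms proportional to $h'$ therefore sum to at most $-h'a_-\phi/4$. For interior chords $h'+A^2/S^2=(1-A/S)^2\ge1/4$, and $J\ge\pi a_-$. Since $H$ increases in time, (12) yields

$$0\le-\frac{a_-\phi}{16}+\pi a_+\phi\,\frac{\ell^2}S+\frac{4K_1\ell}\mu . \tag{13}$$

For interior chords $H\ell^{2+\delta}\le h\le S/4$, so $\ell^2/S$ is small when $K_0$ is large. For exterior chords that term is absent. By (11), $\phi\gtrsim\min(1,H\ell^\delta)$, whereas $\ell/\mu\le\min(c_1,H\ell^\delta/K_0)$. With $c_1$ small and $K_0$ large, the right side of (13) is negative. This contradiction proves (10).

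We now deduce regularity. Let $t\ge3/4$ and $R=cH^{-1/\delta}$. Take any $p,q\in\gamma$ at distance $\ell\le R$, and split the segment $pq$ into chords. By continuity we may assume it transversal to $\gamma$. By (10), the signed area between the arc and the segment is within $2H\ell^{2+\delta}$ of a multiple of $S$. Adding three such areas shows that a triangle with vertices on $\gamma$ and diameter $\ell\le R$ has area at most $6H\ell^{2+\delta}$.

Choose $q_k\in\gamma$ at distance $2^{-k}\ell$ from $p$, with $q_0=q$. The angle between the lines $pq_k$ and $pq_{k+1}$ is then $O(H2^{-k\delta}\ell^\delta)$. Summing over $k$, the line $pq$ makes an angle $O(H\ell^\delta)$ with the tangent at $p$. After reducing $R$ by a constant factor, this and Lemma 2 give the single flat graph.

For $t\ge1$ the same description holds at the earlier times $t'\in[t-cR^2,t]$, since $H$ is increasing. By (7), $\gamma(t')$ passes within a small fraction of $R$ of each point of $\gamma(t)$. It is therefore a graph $y(x,t')$ of bounded slope over the same axis. It solves $y_t=\partial_x\Phi(y_x)$, where $G=\Phi(y_x)$ and $\Phi'$ is Lipschitz and bounded below.

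The slope solves a uniformly parabolic equation in divergence form, so it is Hölder continuous by the De Giorgi–Nash estimate. Next, $G_t=\Phi'(y_x)G_{xx}$, and two applications of the interior Schauder estimate [15] bound $G$ in $C^{2,1/2}$. As $G_s=a\kappa$, the curvature bounds follow. ∎

*Proof of the Theorem.* Let $|\gamma|$ be the length of a wall. Write $\langle F\rangle$ for the mean, per unit area, of the sum over walls of a quantity $F(\gamma)$. By translation invariance it does not matter whether $F(\gamma)$ is spread along $\gamma$ or attached to one reference point.

Consider the walls that meet the unit disc at some time in $[1,2]$. By (7) they meet a fixed larger disc at $t=0$ and at $t=1$. By Lemma 2 there are $O(\mu_*^{-2})$ of them. Each has an embedded inner collar of width $cR$, so its length in the unit disc is $O(\min(1,S)/R)$. Lemma 3 then bounds the integral of $R^{-k}$ over that part by a fixed power of $1/\mu_*$ times $\min(1,S)^{(1-k)/2}$.

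Since $S$ decreases at a constant rate, the last factor is integrable in time for $k<3$. Lemma 1 now gives

$$\sup_{1\le t\le2}\langle|\gamma|\rangle\lesssim1,\qquad\int_1^2\big\langle|\gamma|R^{-7/3}\big\rangle\,dt\lesssim1 . \tag{14}$$

The first bound is the upper bound in (4).

For the lower bound, return briefly to the original variables and put $\rho=\sqrt{Jt}$. By RSW, with probability at least $c$ some initial wall surrounds $B(0,\rho)$ inside $B(0,4\rho)$. At time $t$ it is still in the larger disc and encloses an area greater than $\rho^2$. Its width in every direction is then at least $\rho/8$. Hence, for large $t$,

$$\alpha(e,t)\ge c_0/\sqrt{Jt}, \tag{15}$$

where $c_0$ depends only on the lattice.

To prove (5), take $e$ horizontal and let $Y$ be the height along a wall. Let $k_\gamma$ be the sum of $|\kappa|$ over its horizontal tangents. The function $Y_s$ solves a linear parabolic equation. By Angenent's theorem [16], its zeros are finite in number and simple, except at isolated times. Each local extremum of $Y$ recedes with speed $a(e)|\kappa|$, so $\frac d{dt}\oint|dY|=-2a(e)k_\gamma$. At extinction $|\gamma|\lesssim S/R\to0$. Since $\alpha=2\langle\oint|dY|\rangle$, we obtain

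$$\alpha(e,t_1)-\alpha(e,t_2)=4a(e)\int_{t_1}^{t_2}\langle k_\gamma\rangle\,dt . \tag{16}$$

In particular $\alpha$ is nonincreasing. Integration by parts also gives $2k_\gamma=-\oint\operatorname{sgn}(Y_s)Y_{sss}\,ds\lesssim|\gamma|R^{-2}$.

On the other hand, the definitions give

$$\alpha r-1+C(re,t)=2\,\mathbb E\big[n-\mathbf 1_{n\text{ odd}}\big]. \tag{17}$$

Call a wall *regular* if $R\ge Kr$, with $K$ large. A segment of length $r$ that meets a regular wall meets no other wall. Let $\Delta_\gamma$ be the integral of $n-\mathbf 1_{n\text{ odd}}$ over the positions of the segments meeting such a wall. We claim that, at the times when all zeros are simple,

$$\Delta_\gamma=\tfrac1{12}k_\gamma r^3+O\big(r^{10/3}|\gamma|R^{-7/3}\big). \tag{18}$$

Use units $R=1$. Double crossings occur only near horizontal tangents. We therefore integrate over the maximal arcs $y(x)$ of slope less than 1 that contain such a tangent. Each has length at least $c$. Let $\chi$ be the normalized indicator of $[-r/2,r/2]$, and put

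$$E[g]=\chi*|g|-|\chi*g|=2\min(\chi*g_+,\chi*g_-).$$

Integrating first over the height of the segment gives $\Delta_\gamma=r\int E[y']\,dx$.

The integrand vanishes unless the window contains a zero of $y'$. In such a window $G=a(e)y'(1+O(r))$, so $E[y']=(1+O(r))E[G]/a(e)$. Let $\zeta$ be a smooth cutoff function of $G$, equal to 1 near $G=0$ and vanishing near the ends of the arcs. Both $\zeta$ and $G$ are bounded in $C^{2,1/2}$, and such functions satisfy $\chi*F=F+r^2F''/24+O(r^{5/2})$. Thus

$$\begin{aligned}\int E[G]&=\int(\chi*\zeta)|G|-\int\zeta\,|\chi*G|\\&=\frac{r^2}{24}\int\big(\zeta''|G|-\zeta\operatorname{sgn}(G)G''\big)+O\Big(r^{5/2}|\gamma|+r^2\!\int_{|G|\le Kr^2}|G''|\Big).\end{aligned}$$

Two integrations by parts turn the first integral on the last line into $2\sum_{G=0}|G'|=2a(e)k_\gamma$.

For the remaining integral, cut the arcs into intervals of length about $r^{2/3}$. Let $m$ be the maximum of $|G''|$ on one of them. If $m\le Kr^{1/3}$, that interval contributes $O(r)$. Otherwise $G''$ has a fixed sign there and $|G''|\ge m/2$. The set $\{|G|\le Kr^2\}$ then has measure $O(r/\sqrt m)$, and the contribution is again $O(r)$. There are $O(|\gamma|r^{-2/3})$ intervals, so the total is $O(|\gamma|r^{1/3})$. This proves (18).

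A wall that is not regular contributes at most $r|\gamma|$ to the integral of $n$, and it has $k_\gamma r^3\lesssim r^3|\gamma|R^{-2}$. Both are within the error term of (18). Hence (17) equals

$$\tfrac16\langle k_\gamma\rangle r^3+O\big(r^{10/3}\langle|\gamma|R^{-7/3}\rangle\big).$$

Integrating in time and using (14) and (16) gives (5). ∎

*Proof of Corollary 1.* The functions $t\mapsto\sqrt\tau\,\alpha(e,\tau t)$ are monotone and bounded. By Helly's theorem they converge along a sequence $\tau\to\infty$ to some $\alpha_\infty(t)$, and (5) passes to the limit.

The function $1-f(re)$ is subadditive in $r$ and at most $Kr$. It therefore has a slope $\alpha(e)$ at the origin, and $d(r)=\alpha(e)r-1+f(re)$ is nondecreasing. The terms of order $r$ in (5) give $\alpha_\infty(t)=\alpha(e)/\sqrt t$, so $\alpha(e)>0$ by (4). What remains is

$$\int_1^{1+h}d(r/\sqrt t)\,dt=\frac{\alpha(e)r^3}{48a(e)}\big(h+O(h^2)\big)+O(r^{10/3}).$$

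The left side lies between $h\,d(r/\sqrt{1+h})$ and $h\,d(r)$. Taking $h=r^{1/6}$ gives (6). ∎

*Proof of Corollary 2.* Put $\alpha(x,t)=|x|\,\alpha(x/|x|,t)$. By (4) there is a fixed $\Lambda$ such that $\alpha$ drops by at least half between $\tau$ and $\Lambda\tau$. Sum (5) over dyadic intervals, rescale by $\tau$, and take Helly limits $\alpha_\infty,\alpha'_\infty$ for the two systems. Subtracting the two relations gives, for $1\le t_1<t_2\le\Lambda$,

$$r\int_{t_1}^{t_2}(\alpha_\infty-\alpha'_\infty)\,dt+\frac{r^3}{24}\Big[N(x)\alpha_\infty-N'(x')\alpha'_\infty\Big]_{t_1}^{t_2}=O(r^{10/3}).$$

Both coefficients must vanish. The first gives $\alpha_\infty=\alpha'_\infty$ almost everywhere. Since this function is not almost everywhere constant, the second gives $N(x)=N'(x')$. ∎

We now compare with the OJK function used in Ref. [2],

$$f_{\rm OJK}(r)=\frac2\pi\arcsin e^{-r^2/D}=1-\frac{2\sqrt2}{\pi\sqrt D}\,r\Big(1-\frac{r^2}{6D}+\dots\Big). \tag{19}$$

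For $a=1$ the theory gives $D=4$, and the rescaling argument of Ref. [2] turns this into $D(e)=4a(e)$. The ratio of the cubic to the linear term is then exactly twice that in (6). Neither version is the true scaling function.

If $D(e)$ is instead left free, (6) forces $D(e)=8a(e)$, and hence $\alpha(e)=1/\pi\sqrt{a(e)}$. By (15) this is impossible when $a(e)>J/(\pi c_0)^2$. For $N=x_1^2/B_x+x_2^2/B_y$ one has $J=\pi\sqrt{B_xB_y}$. On a fixed initial lattice, therefore, no value of $D$ is exact along the first axis once $B_x/B_y$ is large. The quantity that $a(e)$ fixes in all cases is the ratio of the two terms in (6).

The Ising model gives an explicit example. At zero temperature, its walls follow (1) on large scales with

$$a(\theta)=\frac1{2(|\cos\theta|+|\sin\theta|)^2},$$

as predicted by Spohn and proved for smooth droplets by Lacoin, Simenhaus and Toninelli [17]. With only its next-nearest-neighbor coupling, the model of Ref. [2] splits into two such Ising models on the diagonal sublattices.

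This coefficient has corners, and, as in Ref. [17], we take its flow to be a limit of flows with smoothed coefficients. Condition (3) reads $(\sqrt2-1)/2\le1/2$ after multiplication by 2, and it is preserved when $b$ is mollified. Our constants are uniform under this smoothing, so the Theorem and both corollaries pass to any such limit. Equation (6) becomes

$$1-f(x)=|x|\,\alpha(x/|x|)\Big[1-\frac{(|x_1|+|x_2|)^2}{24}\Big]+o(|x|^3). \tag{20}$$

The relative correction to Porod's law is exactly twice as large along a diagonal as along an axis, and no linear rescaling removes the difference.

In summary, the late-time pair correlation of curvature-driven coarsening retains the whole angular dependence of the wall law, which can be read off from its first two terms. The results concern sharp walls between two phases, under condition (3). They do not cover the four-phase wall networks of the striped model at nonzero nearest-neighbor coupling, nor lattice Glauber dynamics started directly from random spins. We have not proved that the limit $f$ exists. That assumption enters Corollary 1, but not the Theorem or Corollary 2.
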